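# The Optimal Additive Error for (Defective) Coloring of Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $(k,\Delta)$-coloring splits the vertices of a graph into $k$ classes, each inducing maximum degree at most $\Delta$. We determine, up to an absolute constant, how many extra colors a polynomial-time algorithm needs on $K_t$-minor-free graphs: unless P = NP, the optimal additive error is $t/2\pm O(1)$. Both bounds hold for every fixed $\Delta$. They are new already for the ordinary chromatic number, where the error was known to lie between about $t/4$ and $t-2$. More generally, if the excluded minor becomes planar after deleting $a$ vertices and the optimum is $k$, then $k+\min\{k,a/2\}+O(1)$ colors suffice. This is tight up to an additive constant for all $k$ and $a$.

We also show that forbidding triangles does not make a constant additive error possible. For every $k\ge4$ there is a proper minor-closed class in which it is NP-hard to color triangle-free $k$-colorable graphs with $2k-3$ colors. These results answer two questions of Dvořák and Kawarabayashi.

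## 1 Introduction

An instance of Defective Coloring consists of a graph $G$ and integers $k,\Delta$. The task is to find a *$(k,\Delta)$-coloring*: an assignment of $k$ colors in which every vertex has at most $\Delta$ neighbors of its own color. We write $\chi_\Delta(G)$ for the least feasible $k$, so $\chi_0$ is the chromatic number. The notion goes back to the 1980s [4].

Belmonte, Lampis and Mitsou [1] studied this problem under structural parameters. It is W[1]-hard for treewidth, although polynomial for each fixed treewidth. In FPT time, $\chi_\Delta$ can be approximated within a factor of $2$, but not below $3/2$ unless FPT = W[1]. Lampis and Vasilakis [14] later gave tight running times for the exact problem.

Bounding the treewidth amounts to excluding a planar minor. In this paper we exclude an arbitrary minor. The problem is then NP-hard even for $\Delta=0$, and the question is how many extra colors an efficient algorithm needs.

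For $\Delta=0$ this question has a long history. DeVos et al. [6] showed that a graph excluding a fixed minor splits into two parts of bounded treewidth. Demaine, Hajiaghayi and Kawarabayashi [5] made the split algorithmic and obtained a $2$-approximation. The same authors [13] achieved additive error $t-2$ on $K_t$-minor-free graphs. Thomas conjectured that an additive error independent of $t$ is possible.

Dvořák and Kawarabayashi [8] refuted the conjecture with a lower bound of about $t/4$. They also achieved error $a+3$ when the excluded minor is *$a$-apex*, that is, planar after deleting at most $a$ vertices. They left two questions open:

1. Can the additive error $t-2$ be improved?
2. Is a constant error possible for triangle-free graphs, as it is for graphs without $4$-cycles?

We answer both, for every $\Delta$.

Our first result raises the lower bound to $t/2-O(1)$. For an absolute constant $c$ and every $k\ge14$, it is NP-hard to find a $(2k-1,\Delta)$-coloring of a properly $k$-colorable graph without a $K_{2k+c}$ minor. The reduction nests copies of a planar formula. Between consecutive copies it places a gadget whose coordinates list the possible outcomes so far. A coloring with fewer than $2k$ colors must commit to one coordinate, and the next copy is hard at that coordinate and trivial at the others. It matters that the gap is exactly $k$ versus $2k$, since any loss would accumulate when instances are stacked.

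Our second result answers the triangle-free question negatively: a gap of $k$ versus $2k-2$ survives.

Finally, we give an algorithm with additive error $a/2+O(1)$, matching the lower bound. It also splits the graph into two parts of bounded treewidth. We choose the split so that, at every separation of the decomposition, one part contributes only $a/2+O(1)$ vertices. The palettes of the two parts can then overlap in all but that many colors.

Several ingredients have earlier origins. Colorings of powers of cliques were studied by Greenwell and Lovász [12]. Brakensiek and Guruswami [2] described those with at most $2k-2$ colors, and Lemma 7(a) is a weak form of their result. We also need $2k-1$ colors, for which Bulín, Krokhin and Opršal [3] proved hardness in general graphs by a different method. Our stacking step is the tree-like product of [8], our treatment of $\Delta>0$ uses replication as in the gadgets of [1], and Section 4 follows the pattern of Zykov's construction [17].

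| Class | Colors achievable | NP-hard to achieve |
|---|---|---|
| No $K_t$ minor | $k+\min\{k,\lfloor (t+9)/2\rfloor\}$ (Thm 15) | $2k-1$, for $14\le k\le (t-c)/2$ (Thm 4) |
| No $H$ minor, $H$ is $a$-apex | $k+\min\{k,\lfloor (a+13)/2\rfloor\}$ (Thm 15) | $k+\min\{k,\lfloor (a-c)/2\rfloor\}-1$ for some $H$, if $k\ge14$, $a\ge c+28$ (Cor 11) |
| Triangle-free, excluded minor | $2k$ (Thm 15; [5] for $\Delta=0$) | $2k-3$ for some excluded minor, if $k\ge4$ (Thm 12) |

**Table 1.** Overview for inputs with $\chi_\Delta\le k$. The lower bounds hold even for properly $k$-colorable inputs.

## 2 Definitions and Preliminaries

Let $[k]=\{1,\dots,k\}$. The problem $\mathrm{Gap}(k,q,\Delta)$ asks to distinguish graphs with a proper $k$-coloring from graphs with no $(q,\Delta)$-coloring.

We use two facts from [1]. First, on graphs of bounded treewidth, a coloring with $\chi_\Delta$ colors can be found in polynomial time, with $\Delta$ part of the input. Second, there is a graph $\mathcal T(i,\Delta)$ of treewidth $i-1$ that is properly $i$-colorable and has no $(i-1,\Delta)$-coloring.

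Tree decompositions are rooted. A node $v$ has a bag $B_v$ and an *adhesion set* $S_v$, the intersection of $B_v$ with the parent's bag ($S_v=\emptyset$ at the root). The vertices of $B_v\setminus S_v$ are *new* at $v$. Let $G'$ be obtained from $G$ by making every adhesion set a clique. The *torso* at $v$ is $G'[B_v]$. The following is standard.

**Lemma 1.** If every torso has treewidth at most $w$, then so does $G$. If no torso has a $K_t$ minor, then neither does $G$. If all adhesion sets have size at most $s$, then every $(s+1)$-connected minor of $G$ is a minor of a torso.

**Definition 2.** A tree decomposition is *$(s,h)$-shallow* if it has depth at most $h$, its adhesion sets have size at most $s$, its torsos are $s$-apex, and the vertices new at each node are independent in $G$.

The next lemma lets us build our reductions for proper colorings only. Proofs not given in the main text are in Appendix A.

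**Lemma 3.** Fix $s,h,\Delta$. From a graph $G$ with an $(s,h)$-shallow decomposition one can compute, in polynomial time, a $K_{s+5}$-minor-free graph $G^*$ with a homomorphism to $G$, such that for every $q$, if $G^*$ has a $(q,\Delta)$-coloring then $G$ has a proper $q$-coloring.

## 3 Hardness for Excluded Cliques

This section proves the following theorem. We present the gadget, then the construction, and then its analysis.

**Theorem 4.** There is a constant $c$ such that, for all fixed $k\ge14$ and $\Delta\ge0$, $\mathrm{Gap}(k,2k-1,\Delta)$ is NP-hard on $K_{2k+c}$-minor-free graphs.

### 3.1 Basic Gadgets

For a finite nonempty set $D$, the *code* $K^D$ is the graph on $[k]^D$ in which two vectors are adjacent if they differ in every coordinate. Its vertices are called *cells*. Each $d\in D$ gives a proper coloring $x\mapsto x_d$.

The *slice* $(d,a)$ is the set of cells with $x_d=a$. When $d$ is understood, $(a,y)$ denotes the cell with value $a$ at $d$ and values $y$ elsewhere. A *box* is a product of subsets of $[k]$, called its *sides*.

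**Definition 5.** In a proper coloring of $K^D$, a color $z$ *dominates* a slice if every cell outside the slice has a neighbor of color $z$ inside it. A cell outside the slice with no such neighbor is a *blocker* for $z$.

A dominating color occurs only in its slice, and its cells take at least two values in every other coordinate.

**Lemma 6.** Suppose no color dominates the slice $(d,a)$. A box inside this slice whose other sides have size at least $n$ receives at least $n$ colors.

*Proof.* Otherwise, take a blocker for each color used on the box. There are fewer than $n$ blockers, so some cell of the box is adjacent to all of them. This cell can have none of the colors. ∎

**Lemma 7.** Consider a proper $q$-coloring of $K^D$.

- (a) If $k\ge4$ and $q\le2k-3$, then some coordinate has all its $k$ slices dominated.
- (b) If $k\ge14$ and $q\le2k-1$, then some coordinate has at least $k-1$ dominated slices.

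**Lemma 8.** Let $k\ge3$, and let $g,g':[k]^D\to[k]$ satisfy $g(y)\ne g'(y')$ whenever $y,y'$ are adjacent. If $g$ is surjective, then there are $e\in D$ and a permutation $\rho$ with $g(y)=\rho(y_e)$ for all $y$.

### 3.2 Construction

We reduce from Planar 3-SAT [15], where the variable-clause incidence graph of the formula $\varphi$ is planar. After unit propagation, every clause has two or three distinct variables. The graph joining variables that share a clause is also planar.

For a binary string $\sigma$ of length two or three, let $E_\sigma$ be the set of all other binary strings of that length. The *lift* of $x\in[k]^D$ to $[k]^{D\times E_\sigma}$ has value $x_d$ at every $(d,\epsilon)$. Given distinct cells $x,x'$, define the *mixed cells* $\mu_i\in[k]^{D\times E_\sigma}$, one for each position $i$ of $\sigma$, by
$$\mu_i(d,\epsilon)=\begin{cases}x_d&\text{if }\epsilon_i=0,\\ x'_d&\text{if }\epsilon_i=1.\end{cases}$$
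For $i\neq j$, both $\epsilon_i=\epsilon_j$ and $\epsilon_i\ne\epsilon_j$ occur in $E_\sigma$, and each position takes both values. So the mixed cells are distinct, pairwise non-adjacent, and not lifts.

We define a graph $G(D,r)$ containing a copy of $K^D$, called its *top*. Put $G(D,0)=K^D$. The graph $G(D,r+1)$ has three parts.

**Code Part.**

1. Take a copy of $K^D$ as the top.

**Variable Part.**

2. For every ordered pair $(x,x')$ of distinct cells, add a vertex for each variable of $\varphi$.

**Clause Part.** For every such pair and every clause, let $\sigma$ be the assignment to the clause's variables that falsifies it.

3. Add a fresh copy of $G(D\times E_\sigma,r)$.
4. Identify each cell of $K^D$ with its lift in the top of this copy.
5. Identify the vertex of the clause's $i$-th variable with the mixed cell $\mu_i$.

### 3.3 Correctness

**Lemma 9.** If $\varphi$ is satisfiable, then $G(D,r)$ is properly $k$-colorable. For fixed $k,D,r$, the graph and an $(s,h)$-shallow decomposition can be computed in polynomial time, with $s,h$ independent of $\varphi$.

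*Proof.* We show by induction that each coloring $x\mapsto x_d$ of the top extends to the whole graph. Fix a satisfying assignment. For the pair $(x,x')$, give false variables the color $x_d$ and true variables the color $x'_d$. In the copy for a clause, use the coordinate $(d,\epsilon)$, where $\epsilon$ is the assignment restricted to that clause. These colorings agree on all identified vertices.

Every code has at most $s=k^{|D|7^r}$ cells, and the recursion has constant depth, so the size is polynomial. For each code, use a path of bags that introduces its remaining cells one at a time. Below the last bag, for each pair, put a bag consisting of the code and that pair's variable vertices. Attach the decompositions for the clauses there.

The variable vertices are independent. Deleting the code from their torso leaves the planar graph joining variables that share a clause. All other bags have at most $s$ vertices. ∎

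**Lemma 10.** For each $k\ge14$ there is an $r$ such that, for every unsatisfiable $\varphi$, the graph $G(\{1\},r)$ has no proper $(2k-1)$-coloring.

*Proof.* Let $q=2k-1$.

**A game.** A *position* is a pair $(D,f)$, where $f$ is a proper $q$-coloring of $K^D$. A *move* consists of distinct cells $x,x'$ and a map $\delta:[q]\to\{0,1\}$. A *reply* consists of a string $\sigma$ and a position $(D\times E_\sigma,f')$ such that:

- $f'$ colors each lift as $f$ colors the original cell;
- $\delta(f'(\mu_i))=\sigma_i$ for all $i$.

Every position is *$0$-safe*. A position is *$(r+1)$-safe* if every move has an $r$-safe reply, and *safe* if it is $r$-safe for all $r$.

If $\varphi$ is unsatisfiable, then any proper $q$-coloring of $G(D,r)$ induces an $r$-safe position on the top. Indeed, given a move, apply $\delta$ to the colors of the variable vertices of $(x,x')$. The resulting assignment falsifies a clause. The top of that clause's copy is a reply, and it is $(r-1)$-safe by induction.

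An $(r+1)$-safe position is $r$-safe, and each move has finitely many replies. Hence, in a safe position, every move has a safe reply. There are also only finitely many positions with $D=\{1\}$. It therefore suffices to show that no position is safe.

**An extremal position.** A position $(D',f')$ *refines* $(D,f)$ through a surjection $\pi:D'\to D$ if $f'(x\circ\pi)=f(x)$ for all $x$. We again call $x\circ\pi$ the lift of $x$, and say that the points of $\pi^{-1}(d)$ lie *over* $d$. Replies are refinements, and refinements compose.

The *profile* of a coordinate $d$ is
$$P_f(d)=\{(f(x),x_d):x\in[k]^D\}\subseteq[q]\times[k].$$
Let $U(f)$ be the family of subsets of $[q]\times[k]$ that contain some profile. In a refinement, $P_{f'}(d')\supseteq P_f(\pi(d'))$, so $U(f')\subseteq U(f)$.

Suppose safe positions exist, and fix one, $(D,f)$, with $|U(f)|$ minimum. Put $R_d(z)=\{x_d:f(x)=z\}$. A color $z$ is *spread* at $d$ if $|R_d(z)|\ge2$. It is *private* to $d$ if $|R_d(z)|=1$ and it is spread at every other coordinate. These notions always refer to this fixed $f$.

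*Claim 1. Let $d$ have a private color, let $a\ne b$, and let $y\in[k]^{D\setminus\{d\}}$. Every safe refinement of $(D,f)$ has a further safe refinement with a cell that equals $y_e$ over each $e\ne d$, has values in $\{a,b\}$ over $d$, and has a color $z$ with $\{a,b\}\subseteq R_d(z)$.*

Play the lifts of $(a,y)$ and $(b,y)$, with $\delta(z)=0$ exactly when $a\in R_d(z)$. Take a safe reply, with string $\sigma$ and coloring $f'$.

By minimality $U(f')=U(f)$, so some coordinate $(d',\epsilon)$ of the reply has its profile contained in $P_f(d)$. It lies over $d$, because the private color shows that $P_f(e)\not\subseteq P_f(d)$ for $e\ne d$.

Choose $i$ with $\epsilon_i\ne\sigma_i$, and put $z=f'(\mu_i)$. If $\epsilon_i=0$, then $\mu_i(d',\epsilon)=a$. This gives $a\in R_d(z)$ and $\sigma_i=\delta(z)=0$, a contradiction. So $\epsilon_i=1$, which gives $b\in R_d(z)$. Also $\delta(z)=\sigma_i=0$, which gives $a\in R_d(z)$. Thus $\mu_i$ is the required cell.

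*Claim 2. If $d$ has a private color, then at least $k$ colors are spread at $d$.*

Suppose not. Since $\binom k2>k-1$, some pair $\{a,b\}$ differs from every set $R_d(z)$. For each $z$ with $\{a,b\}\subseteq R_d(z)$, choose a cell $w^z$ of color $z$ with $w^z_d\notin\{a,b\}$. There are at most $k-1$ such cells, so some $y$ differs from all of them in every coordinate other than $d$. The cell given by Claim 1 has one of these colors $z$ and is adjacent to the lift of $w^z$, a contradiction.

**The contradiction.** By Lemma 7(b), some coordinate $d$ has at least $k-1$ dominated slices. Dominating colors are private to $d$. By Claim 2, the $2k-1$ colors therefore consist of exactly $k-1$ dominating colors and a set $X$ of $k$ colors spread at $d$. In particular $|D|\ge2$, and exactly one slice, say $(d,k)$, is undominated.

That slice uses only colors of $X$, and by Lemma 6 it uses all of them. So $g(y)=f(k,y)$ maps $[k]^{D\setminus\{d\}}$ onto $X$.

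Apply Claim 1 successively to every $y$, with $\{a,b\}=\{1,2\}$. In one common refinement, we get for each $y$ a cell with some color $g'(y)\in X$. If $y,y'$ are adjacent, the cell obtained for $y'$ is adjacent to the lift of $(k,y)$, so $g(y)\ne g'(y')$. By Lemma 8, $g(y)=\rho(y_e)$ for some $e\ne d$ and some bijection $\rho:[k]\to X$.

Consider $z=\rho(a)\in X$. A cell $w$ with $w_e\ne a$ cannot have color $z$. Inside the slice $(d,k)$ this follows from the formula for $g$. Outside it, $w$ has a neighbor $(k,y)$ with $y_e=a$, and that neighbor has color $z$. Hence $R_e(z)=\{a\}$.

The color $z$ is spread at $d$, and the formula for $g$ shows that it is spread at all remaining coordinates. So all $k$ colors of $X$ are private to $e$, and at most $k-1$ colors are spread at $e$. This contradicts Claim 2. ∎

The excluded minor obtained so far grows very fast with $k$. We therefore use these lemmata only for $14\le k\le27$, and stack the resulting instances.

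*Proof of Theorem 4.* By Lemmata 3, 9 and 10, there is an absolute constant $c$ with the following property. For each $b\in\{14,\dots,27\}$ we can compute a $K_c$-minor-free graph $G_b$ that is properly $b$-colorable if $\varphi$ is satisfiable, and has no $(2b-1,\Delta)$-coloring otherwise.

Write $k=b_1+\dots+b_n$ with $14\le b_j\le27$. Divide the levels $1,\dots,2k$ into consecutive groups of sizes $2b_1,\dots,2b_n$.

- Level $1$ is one copy of $G_{b_1}$.
- For each vertex $x$ on a level $i<2k$, put $2k\Delta+1$ copies of $G_{b_j}$ on level $i+1$, where $j$ is the group of that level. Call $x$ the parent of their vertices.
- Join every vertex to all its ancestors in earlier groups.

The graph has polynomial size. Each copy together with its ancestors forms a bag of a tree decomposition. Deleting the fewer than $2k$ ancestors from the torso leaves just the copy. By Lemma 1 there is no $K_{2k+c}$ minor.

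If $\varphi$ is satisfiable, give group $j$ its own $b_j$ colors. This yields a proper $k$-coloring.

Otherwise, take any coloring in which each vertex has at most $\Delta$ neighbors of its own color. We find vertices $x_1,\dots,x_{2k}$ with distinct colors, each the parent of the next. Choose $x_1$ arbitrarily on level $1$.

Given $x_1,\dots,x_i$, these vertices meet at most $2k\Delta$ monochromatic edges. So some copy below $x_i$, say in group $j$, has no monochromatic edge to them. This copy uses at least $2b_j$ colors, none of which belongs to an ancestor in an earlier group. It has fewer than $2b_j$ ancestors in group $j$, so it contains a suitable $x_{i+1}$. Thus at least $2k$ colors are used. ∎

**Corollary 11.** For all $k\ge m\ge14$ there is a $(2m+c)$-apex graph $H$ such that, for each fixed $\Delta$, $\mathrm{Gap}(k,k+m-1,\Delta)$ is NP-hard on $H$-minor-free graphs.

## 4 Hardness for Triangle-Free Graphs

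Without triangles, two adjacent vertices cannot share a neighbor. A single earlier vertex therefore cannot forbid its color on a whole copy of a hard instance. We compensate by storing many vertices of each color and spending them as we go.

**Theorem 12.** For every $k\ge4$ there is a $t$ such that, for each fixed $\Delta$, $\mathrm{Gap}(k,2k-3,\Delta)$ is NP-hard on triangle-free $K_t$-minor-free graphs.

Throughout this section, $q=2k-3$.

### 4.1 Basic Gadgets

**The list instance.** We reduce from $3$-coloring a planar graph $P$ [11]. Give its vertices the list $\{1,2,3\}$. Replace each edge $uv$ by two paths of length three. The inner vertices of the first path have list $\{1,2\}$, and those of the second have list $\{1,3\}$.

A path with list $\{a,b\}$ can be colored unless $u$ and $v$ both have color $a$ or both have color $b$. So the resulting triangle-free graph $\Pi$ is colorable from its lists $L(\cdot)$ exactly when $P$ is $3$-colorable. Its vertices form three independent sets: the original vertices $\Pi_1$, the first inner vertices $\Pi_2$, and the second inner vertices $\Pi_3$.

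**The triangle-free code.** For each $D$, fix a triangle-free graph $T$ with chromatic number greater than $2q^{k^{|D|}}$ [17]. In $K^D\times T$, the vertices $(x,\tau)$ and $(x',\tau')$ are adjacent if $xx'$ and $\tau\tau'$ are both edges. This graph is triangle-free, and each *fiber* $[k]^D\times\{\tau\}$ is independent.

A proper $q$-coloring of $K^D\times T$ assigns to each $\tau$ a function $[k]^D\to[q]$. By the choice of $T$, the vertices sharing some function $f$ induce a non-bipartite graph. Hence $f$ appears on at least three fibers. Since $f$ also appears on both ends of an edge of $T$, it is a proper coloring of $K^D$.

### 4.2 Construction

A *state* consists of a set $D$, an independent set $I$ of existing vertices, and a *label* in $[k]^D$ for each vertex of $I$. We start with $D=\{1\}$ and $I=\emptyset$. We expand states recursively to depth $r$, a constant fixed below.

**Code Part.**

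1. Add a copy of $K^D\times T$, and label each $(x,\tau)$ by $x$.

**List Part.** A *plan* consists of:

- a coordinate $d$ and distinct values $a_1,a_2,a_3\in[k]$;
- vectors $y^1,y^2,y^3\in[k]^{D\setminus\{d\}}$ that pairwise differ in every coordinate;
- distinct $\tau_1,\tau_2,\tau_3\in V(T)$;
- disjoint sets $I_1,I_2,I_3\subseteq I$.

For every plan, do the following.

2. Add a copy of $\Pi$. The *options* of $u\in\Pi_j$ are the cells $(a_l,y^j)$ with $l\in L(u)$.
3. Join $u\in\Pi_j$ to each vertex of $I_j$ or of the fiber $\tau_j$ whose label is adjacent to all options of $u$.

**Successor Part.**

4. For each vertex $u\in\Pi_j$ of each copy, form a successor state. Its coordinate set is $D\times L(u)$, and its independent set is $(I\setminus(I_1\cup I_2\cup I_3))\cup\{u\}$. Old labels are lifted. The label of $u$ at $(e,l)$ is the $e$-th entry of $(a_l,y^j)$.

Call the resulting graph $F$.

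### 4.3 Correctness

**Lemma 13.** The graph $F$ is triangle-free. It can be computed in polynomial time together with an $(s,h)$-shallow decomposition, where $s,h$ depend only on $k,r$. If $P$ is $3$-colorable, then $F$ is properly $k$-colorable.

*Proof.* Consider the last copy of a gadget that a triangle meets. Both gadgets are triangle-free, and a code has no edges to earlier vertices. In a copy of $\Pi$, the earlier neighbors of each vertex are independent, and adjacent vertices have no common earlier neighbor. So no triangle exists.

The sizes of $D$, $I$ and $T$, and the number of plans, are bounded in terms of $k,r$. Hence $F$ has polynomial size.

For the decomposition, keep $I$ in the bags while introducing the code one vertex at a time. Keep both in the bags of each copy of $\Pi$. There, one node introduces $\Pi_1$. For each path, two further nodes contain its ends and introduce its inner vertices one at a time. Attach each successor below the node where its vertex $u$ is new. The only unbounded torsos become the planar graph $P$ after deleting $I$ and the code.

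Let $\psi$ be a list coloring of $\Pi$. Suppose that, for some $e\in D$, every vertex of $I$ is colored by the $e$-th entry of its label. Color the code in the same way, and color $u\in\Pi_j$ by the $e$-th entry of $(a_{\psi(u)},y^j)$. Adjacent vertices receive entries of adjacent cells, so the coloring is proper. The successor for $u$ satisfies the same assumption with coordinate $(e,\psi(u))$. Induction completes the coloring. ∎

**Lemma 14.** There is an $r$, depending only on $k$, such that if $P$ is not $3$-colorable, then $F$ has no proper $q$-coloring.

*Proof.* Suppose it has one. Consider a state at depth less than $r$, and a set $R$ of colors, each appearing on at least $2k+1$ vertices of $I$. We claim that some successor:

- adds a vertex whose color is outside $R$;
- discards at most three vertices of each color in $R$, and no others.

Choose three fibers $\tau_1,\tau_2,\tau_3$ carrying the same proper coloring $f$ of $K^D$. By Lemma 7(a), there are a coordinate $d$ and colors $z_1,\dots,z_k$ such that $z_a$ dominates $(d,a)$. Let $R'=R\setminus\{z_1,\dots,z_k\}$, so $|R'|\le k-3$.

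For each color in $R'$, choose three vertices of $I$ with that color whose labels agree at $d$. Put one into each $I_j$. The chosen labels take at most $k-3$ values at $d$, so we can choose $a_1,a_2,a_3$ avoiding them. In every other coordinate, at least three values avoid the labels of $I_j$. So we can choose $y^1,y^2,y^3$ pairwise different everywhere, with $y^j$ avoiding the labels of $I_j$.

In the copy for this plan, $\Pi_j$ is completely joined to $I_j$. Hence no color of $R'$ occurs on the copy.

Let $u\in\Pi_j$ and $a\notin\{a_l:l\in L(u)\}$. By domination, some cell $x$ in the slice $(d,a)$ has $f(x)=z_a$ and differs from $y^j$ everywhere. Then $(x,\tau_j)$ is adjacent to $u$, so $u$ does not have color $z_a$.

If the copy used only the colors $z_1,\dots,z_k$, it would therefore give a list coloring of $\Pi$. So some vertex $u$ has a color outside $\{z_1,\dots,z_k\}\cup R'\supseteq R$. The successor for $u$ proves the claim.

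Put $N_j=(2k+1)(3q+1)^{q+1-j}$. Suppose a set $R$ of $j\le q$ colors each appear at least $N_j$ times in $I$; initially this holds with $j=0$. Apply the claim $qN_{j+1}$ times with this $R$. Each color of $R$ keeps at least $N_j-3qN_{j+1}=N_{j+1}\ge2k+1$ vertices, and some other color gains at least $N_{j+1}$.

With $r=q(N_1+\dots+N_{q+1})$, we reach $q+1$ distinct colors, a contradiction. ∎

Theorem 12 follows from Lemmata 3, 13 and 14, since a graph with a homomorphism to a triangle-free graph is triangle-free.

## 5 Approximation Algorithms

We now match the lower bounds of Section 3.

**Theorem 15.** Let $H$ be a fixed $a$-apex graph, $a\ge1$. Given an $H$-minor-free graph $G$ and an integer $\Delta\ge0$, one can find in polynomial time a $(q,\Delta)$-coloring with
$$q\le\chi_\Delta(G)+\min\left\{\chi_\Delta(G),\left\lfloor\tfrac{a+13}{2}\right\rfloor\right\}.$$

We use a version of the graph minor structure theorem due to Dvořák and Thomas [9], as stated in [8]. A *vortex* of depth $p$ with boundary $u_1,\dots,u_n$ is a graph with a path decomposition of width at most $p$ whose $i$-th bag contains $u_i$.

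**Theorem 16 ([8, 9]).** For every $a$-apex graph $H$ there is a constant $p$ with the following property. Given an $H$-minor-free graph $G$, one can compute in polynomial time a rooted tree decomposition and, for each node $v$, sets $A'_v\subseteq A_v\subseteq B_v$ with $S_v\subseteq A_v$, $|A_v|\le p$ and $|A'_v|\le a-1$, such that:

1. $G'[B_v\setminus A_v]$ is the union of a possibly empty graph $G_v$ and at most $p$ disjoint vortices of depth $p$. The graph $G_v$ is $2$-cell embedded in a surface in which $H$ cannot be drawn. Each vortex meets $G_v$ only in its boundary, which appears in order around its own face. This representation is also computed.
2. If $w$ is a child of $v$ and $B_w$ meets $G_v$, then $S_w\subseteq V(G_v)\cup A'_v$.

**Lemma 17.** For each node $v$, one can compute in polynomial time a set $Y_v\subseteq V(G_v)$ such that:

1. $G'[Y_v]$ is planar;
2. $G'[Y_v]$ and $G'[B_v\setminus Y_v]$ have treewidth bounded in terms of $H$;
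3. every clique of $G'$ meeting $Y_v$ has at most six vertices in $G_v$.

*Proof of Theorem 15.* Put $k=\chi_\Delta(G)$ and $h=\lfloor(a+5)/2\rfloor$.

**Choosing two sides.** We partition $V(G)$ into sides $V_1,V_2$, going down the tree. On reaching a node $v$, the vertices of $S_v$ already have sides. Choose a side containing at least half of $S_v$ and call it *major* at $v$; the other side is *minor*. Put $Y_v$ on the minor side, and all other new vertices on the major side.

We claim that *at most $h$ vertices of $S_v$ lie on the side that is minor at $v$*. This holds at the root. Let $w$ be a child of $v$.

- If $S_w$ meets $Y_v$, then Theorem 16(2) and Lemma 17(3) give $|S_w|\le a+5$. So its smaller side has at most $h$ vertices.
- Otherwise, the vertices of $S_w$ on the minor side of $v$ all belong to $S_v$. There are at most $h$ of them, so again the smaller side of $S_w$ has at most $h$ vertices.

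**Coloring each side.** The intersection of a side with $B_v$ lies in $B_v\setminus Y_v$ or in $Y_v\cup S_v$. By Lemmata 1 and 17, both $G[V_1]$ and $G[V_2]$ have bounded treewidth. Compute optimal colorings $c_1,c_2$ of these graphs with deficiency at most $\Delta$. Each uses at most $k$ colors, so disjoint palettes give a $(2k,\Delta)$-coloring.

**Overlapping the palettes.** The *type* of $u\in V_i$ is $(i,c_i(u))$. We construct a coloring with at most $k+h+4$ colors such that
$$\text{two vertices adjacent in }G'\text{ have the same color exactly when they have the same type.}\tag{$*$}$$
Every monochromatic edge is then monochromatic under $c_1$ or $c_2$, so the deficiency is at most $\Delta$.

Again go down the tree. At node $v$, the clique $S_v$ is already colored in accordance with $(*)$. Its coloring therefore defines an injective map from the types on $S_v$ to colors. Extend this map injectively to all types of the major side. By the claim, at most $k+h$ colors are now assigned. Give every new vertex whose type has an assigned color that color.

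The uncolored vertices of $B_v$ lie in $Y_v$, so they induce a planar subgraph of $G'$. Contract each edge of this subgraph whose ends have the same type. Properly color the resulting planar graph with four unassigned colors [16], and give each vertex the color of its image.

Condition $(*)$ holds for edges between two of these vertices, by the contraction. It holds for edges between two other vertices of $B_v$, by injectivity. For the remaining edges of the torso, both the types and the colors differ. Every edge of $G'$ lies in some torso, so $(*)$ holds throughout.

Finally, $h+4=\lfloor(a+13)/2\rfloor$. We return the better of the two colorings. ∎

The clique $K_t$ is $(t-4)$-apex. Combining Theorem 15 with Theorem 4 for $k=\lfloor(t-c)/2\rfloor$ gives our main conclusion.

**Corollary 18.** Assume P $\ne$ NP, and fix $\Delta\ge0$ and $t\ge c+28$. The least additive error with which $\chi_\Delta$ can be approximated in polynomial time on $K_t$-minor-free graphs lies between $\lfloor(t-c)/2\rfloor$ and $\lfloor(t+9)/2\rfloor$.

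## 6 Conclusions

We have determined the additive approximability of ordinary and defective coloring, up to an absolute constant, in terms of both the order of an excluded clique and the apex number of an excluded minor. Some questions remain.

First, our constant $c$ is very large and we have not estimated it. What is the exact error for small $t$, and does Theorem 4 hold for $3\le k\le13$? Second, our triangle-free construction needs a very large excluded minor. How does the optimal error for triangle-free graphs grow with $t$? Finally, forbidding any fixed bipartite subgraph permits a constant additive error for $\Delta=0$ [8], while forbidding a triangle does not. Does Theorem 12 extend to graphs of arbitrarily large odd girth?

## References

[1] R. Belmonte, M. Lampis, V. Mitsou. Parameterized (approximate) defective coloring. STACS 2018. arXiv:1801.03879.

[2] J. Brakensiek, V. Guruswami. New hardness results for graph and hypergraph colorings. CCC 2016.

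[3] J. Bulín, A. Krokhin, J. Opršal. Algebraic approach to promise constraint satisfaction. STOC 2019.

[4] L. Cowen, R. Cowen, D. Woodall. Defective colorings of graphs in surfaces: partitions into subgraphs of bounded valency. J. Graph Theory 10, 1986.

[5] E. Demaine, M. Hajiaghayi, K. Kawarabayashi. Algorithmic graph minor theory: decomposition, approximation, and coloring. FOCS 2005.

[6] M. DeVos, G. Ding, B. Oporowski, D. Sanders, B. Reed, P. Seymour, D. Vertigan. Excluding any graph as a minor allows a low tree-width 2-coloring. J. Combin. Theory Ser. B 91, 2004.

[7] V. Dujmović, G. Joret, P. Micek, P. Morin, T. Ueckerdt, D. Wood. Planar graphs have bounded queue-number. J. ACM 67, 2020.

[8] Z. Dvořák, K. Kawarabayashi. Additive non-approximability of chromatic number in proper minor-closed classes. ICALP 2018. arXiv:1707.03888.

[9] Z. Dvořák, R. Thomas. List-coloring apex-minor-free graphs. arXiv, 2014.

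[10] D. Eppstein. Diameter and treewidth in minor-closed graph families. Algorithmica 27, 2000.

[11] M. Garey, D. Johnson, L. Stockmeyer. Some simplified NP-complete graph problems. Theoret. Comput. Sci. 1, 1976.

[12] D. Greenwell, L. Lovász. Applications of product colouring. Acta Math. Acad. Sci. Hungar. 25, 1974.

[13] K. Kawarabayashi, E. Demaine, M. Hajiaghayi. Additive approximation algorithms for list-coloring minor-closed class of graphs. SODA 2009.

[14] M. Lampis, M. Vasilakis. Structural parameterizations for two bounded degree problems revisited. ESA 2023. arXiv:2304.14724.

[15] D. Lichtenstein. Planar formulae and their uses. SIAM J. Comput. 11, 1982.

[16] N. Robertson, D. Sanders, P. Seymour, R. Thomas. Efficiently four-coloring planar graphs. STOC 1996.

[17] A. Zykov. On some properties of linear complexes. Mat. Sbornik 24, 1949.

## A Omitted Material

### A.1 Omitted Proofs from Section 2

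*Proof of Lemma 3.* Let $N=s\Delta+1$, and give the root depth $0$. If $u$ is new at a node of depth $i$, then $G^*$ has copies $(u,\alpha)$ for all $\alpha\in[N]^i$. Two copies $(u,\alpha),(u',\alpha')$ are adjacent if $uu'\in E(G)$ and one string is a prefix of the other. There are at most $N^h|V(G)|$ vertices, and forgetting the strings is a homomorphism to $G$.

For a node $v$ of depth $i$ and $\alpha\in[N]^i$, form a bag from all copies $(u,\alpha')$ with $u\in B_v$ and $\alpha'$ a prefix of $\alpha$. These bags form a tree decomposition whose torsos are isomorphic to subgraphs of the original torsos. An $s$-apex graph has no $K_{s+5}$ minor, so neither does $G^*$.

Given a $(q,\Delta)$-coloring, select a string for each node, extending the string of its parent. At node $v$, the selected copies of the vertices of $S_v$ meet at most $s\Delta$ monochromatic edges. So for one of the $N$ extensions, the copies of the new vertices meet none of these edges; select it.

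Since new vertices are independent, every edge of $G$ joins a vertex new at some node $v$ to a vertex of $S_v$. The selected copies therefore give a proper coloring of $G$. ∎

### A.2 Omitted Proofs from Section 3

*Proof of Lemma 7.* Let $f$ be the coloring. We prove both parts by induction on $|D|$. For $|D|=1$, each slice is a single cell and is dominated by its color. Let $|D|\ge2$.

A *line in direction $e$* consists of $k$ cells that agree outside $e$. It is *rainbow* if its colors are distinct.

Suppose direction $e$ has no rainbow line. For $y\in[k]^{D\setminus\{e\}}$, let $g(y)$ be a color repeated on the line over $y$. Of two cells on a line, at least one avoids any prescribed value at $e$. It follows that $g$ is proper, and that a color dominating a slice under $g$ also dominates the corresponding slice under $f$. Induction finishes this case.

We may thus assume that every direction has a rainbow line. Name the coordinates $1,2,\dots$. For a rainbow line $\ell_i$ in direction $i$, let $p^i_e$ ($e\ne i$) be its fixed values and $X_i$ its set of colors. For $z\in X_i$, let $\alpha_i(z)$ be the $i$-th entry of its cell of color $z$. A cell $x$ *clears* $\ell_i$ if $x_e\ne p^i_e$ for all $e\ne i$. Since $f$ is proper,
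$$x\text{ clears }\ell_i\text{ and }f(x)\in X_i\quad\Longrightarrow\quad x_i=\alpha_i(f(x)).\tag{1}$$

**Part (a).** Let $m=|X_1\cap X_2|\ge2k-q\ge3$, and put $n=\min\{m-1,k-2\}\ge2$. In $X_1\cap X_2$, choose distinct $z_1,\dots,z_n$ with $\alpha_1(z_j)\ne p^2_1$, and distinct $z'_1,\dots,z'_n$ with $\alpha_2(z'_j)\ne p^1_2$. As $n\ge2$, we can order them so that $z_j\ne z'_j$ for all $j$.

Form a clique $x^1,\dots,x^n$ with $x^j_1=\alpha_1(z_j)$ and $x^j_2=\alpha_2(z'_j)$, using values outside $\{p^1_e,p^2_e\}$ in every other coordinate $e$. These cells clear both lines.

If $f(x^j)\in X_1$, then (1) gives $f(x^j)=z_j\in X_2$. Applying (1) again gives $z_j=z'_j$, which is false. Symmetrically, $f(x^j)\notin X_2$. So $q\ge2k-m+n\ge2k-2$, a contradiction.

**Part (b), $|D|=2$.** Each color class lies in a row or a column, and a color repeated in a slice dominates it. Suppose $u$ rows and $v$ columns are undominated. The $uv$ cells in their intersections have colors used nowhere else. Thus
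$$q\ge(k-u)+(k-v)+uv=2k-1+(u-1)(v-1),$$
so $u\le1$ or $v\le1$.

**Part (b), $|D|\ge3$.** Take rainbow lines $\ell_1,\ell_2,\ell_3$. We first show that some coordinate has at most six undominated slices.

For $i\le3$, start with a set $F_i$ of two values containing $p^j_i$ for both $j\ne i$. Call a color *seen* if, for some $i$, it occurs on $\ell_i$ at a position in $F_i$. At least two colors are seen. Add four more values to each $F_i$, one at a time. While fewer than $14\le k$ colors are seen, each addition can be chosen to reveal a new color. We end with at least $14$ seen colors. For $e>3$, let $F_e$ be any six values including $p^1_e,p^2_e,p^3_e$.

No seen color occurs on the box $B=\prod_e([k]\setminus F_e)$. So $B$, which is a code on $k-6$ values, receives at most $2k-15=2(k-6)-3$ colors. By part (a), there is a coordinate $d$ such that each of the $k-6$ slices of $B$ at $d$ has a color occurring nowhere else in $B$. Each such slice of $B$ therefore receives at most $k-8$ colors. By Lemma 6, the corresponding slices of $K^D$ are dominated.

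Let $u\le6$ be the number of undominated slices at $d$, and suppose $u\ge2$. Remove from the palette one dominating color for each dominated slice. The remaining set $W$ has at most $k-1+u$ colors, and the undominated slices use only $W$.

Two of our lines have direction other than $d$. Call them $\ell_1,\ell_2$, and let $\ell_i$ lie in the slice $(d,a_i)$. It has at most one color outside $W$, so $|W\setminus X_i|\le u$.

Given an undominated slice $(d,b)$ with $b\ne a_i$, fix a blocker for each color of $W\setminus X_i$. Call a cell of this slice *$i$-good* if it clears $\ell_i$ and is adjacent to these blockers. The $i$-good cells form a box. It omits at most $u$ values in coordinate $i$, and at most $u+1$ in each other coordinate besides $d$. By (1), an $i$-good cell $x$ has the color $z\in W\cap X_i$ determined by $\alpha_i(z)=x_i$.

*Case 1: some undominated $b$ differs from both $a_1$ and $a_2$.* Consider the $1$-good cells of this slice with $x_1\ne p^2_1$. They carry at least $k-u-1>u$ colors of $W$, so one such color $z$ lies in $X_2$. Choose a $1$-good cell with $x_1=\alpha_1(z)$ that clears $\ell_2$ and has $x_2\ne\alpha_2(z)$. This is possible because at most $u+2<k$ values are forbidden in each free coordinate. The cell has color $z$, contradicting (1).

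*Case 2: $u=2$, and the undominated values are $a_1$ and $a_2$.* Consider the $1$-good cells in $(d,a_2)$ and the $2$-good cells in $(d,a_1)$. Each family carries at least $k-2$ colors of $W$, and $|W|\le k+1$, so they share a color $z$. Having color $z$ fixes only coordinate $1$ in the first family and coordinate $2$ in the second. Every other coordinate besides $d$ has at least $k-3$ available values. So we can choose two adjacent cells of color $z$, a contradiction.

Hence $u\le1$. ∎

*Proof of Lemma 8.* Choose cells $w^z\in g^{-1}(z)$, for $z\in[k]$, minimizing the size of the set $S$ of coordinates in which $w^1,\dots,w^k$ are pairwise distinct. For each $e\notin S$, choose a value $\phi_e$ taken by none of them. Let $y^z$ equal $w^z$ on $S$ and $\phi$ elsewhere. It is adjacent to every $w^{z'}$ with $z'\ne z$, so $g'(y^z)=z$. In particular $S\ne\emptyset$, since otherwise $y^z$ would also be adjacent to $w^z$.

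Suppose $|S|\ge2$. Take $e\in S$, and obtain $x$ from $w^1$ by changing its $e$-th entry to $w^2_e$. Then $x$ is adjacent to $y^3,\dots,y^k$, so $g(x)\in\{1,2\}$. Replacing $w^1$ by $x$ removes $e$ from $S$. Replacing $w^2$ by $x$ shrinks $S$ to $\{e\}$. One of these replacements is allowed, contradicting minimality.

So $S=\{e\}$. Rename the colors so that $w^z_e=z$. Given any cell $x$, choose values $\psi$ outside $e$ that differ everywhere from both $x$ and $\phi$. The cell $(z,\psi)$ is adjacent to all $y^{z'}$ with $z'\ne z$, so $g(z,\psi)=z$. Since $x$ is adjacent to $(z,\psi)$ for every $z\ne x_e$, we get $g'(x)=x_e$.

This holds for all $x$. Every cell $x$ has neighbors with each $e$-th entry other than $x_e$, so $g(x)=x_e$ as well. ∎

*Proof of Corollary 11.* For $k=m$, use Theorem 4. Otherwise, take the stacked graph from its proof with parameter $m$. For each vertex $x$ on level $2m$, add $2m\Delta+1$ copies of $\mathcal T(k-m,\Delta)$, completely joined to $x$ and all its ancestors.

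If $\varphi$ is satisfiable, $k-m$ further colors suffice. Otherwise, take the chain $x_1,\dots,x_{2m}$ with distinct colors. Some copy below $x_{2m}$ has no monochromatic edge to the chain, so it needs $k-m$ further colors. The total is at least $k+m$.

The graph has a decomposition with adhesion sets of size at most $2m$, in which each torso either has no $K_{2m+c}$ minor or has treewidth less than $k+m$. Let $H$ be the complete join of $K_{2m+c}$ and the $(k+m)\times(k+m)$ grid. It is $(2m+c)$-apex and $(2m+1)$-connected, and it is a minor of no torso. By Lemma 1, the graph is $H$-minor-free. ∎

### A.3 Omitted Proofs from Section 5

*Proof of Lemma 17.* If $G_v$ is empty, take $Y_v=\emptyset$. Otherwise, form $G^+$ from $G_v$ by joining consecutive boundary vertices of each vortex, and adding a root adjacent to all boundary vertices. If there is no vortex, join the root to one arbitrary vertex.

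The graph $G^+$ is connected, and its Euler genus $g$ is bounded in terms of $H$, since one handle per vortex suffices. Let $L_0,L_1,\dots$ be its distance layers from the root. We use three known facts.

- Graphs of bounded genus and bounded radius have bounded treewidth [10]. Contracting the earlier layers shows that any two consecutive layers induce a graph of bounded treewidth.
- There is a set $Z$ with at most $2g$ vertices per layer such that $G^+-Z$ is planar [7]. It is a union of paths of a breadth-first tree, and its construction runs in polynomial time.
- $K_{3,2g+3}$ has Euler genus greater than $g$, by Euler's formula.

Let $Z^+$ consist of $Z$ and all vertices with at least three neighbors in $Z$. A vertex of a given layer has its neighbors in $Z$ among at most $6g$ vertices, and each triple has at most $2g+2$ common neighbors. So $Z^+$ has boundedly many vertices per layer. Put
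$$Y_v=(L_3\cup L_5\cup L_7\cup\cdots)\setminus Z^+.$$

This set contains no vortex vertex and avoids $Z$, which gives (1).

For (3), consider a clique of $G'$ containing some $y\in Y_v$. Its vertices in $G_v$ lie in layers $L_i$ with $i\ge2$, so they belong to no vortex and form a clique of $G^+$. At most two of them lie in $Z$, because $y\notin Z^+$. At most four lie outside $Z$, because $G^+-Z$ is planar.

For (2), the graph $G'[Y_v]$ is a disjoint union of subgraphs of single layers, so its treewidth is bounded. For the complement, we may ignore the bounded set $A_v$. Let $M_2$ be the subgraph of $G'$ induced by $L_1\cup L_2$ and the vortex vertices. Let $M_i=G_v[L_i]$ for even $i\ge4$.

Each $M_i$ has bounded treewidth. For $M_2$, take a decomposition of $G^+[L_1\cup L_2]$ and replace each boundary vertex by its vortex bag. This is a valid decomposition because consecutive boundary vertices are adjacent in $G^+$.

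Finally, add $Z^+\cap(L_{i-1}\cup L_{i+1})$ to every bag of the decomposition of $M_i$, and link these decompositions in order. The result is a decomposition of $G'[B_v\setminus(A_v\cup Y_v)]$ of bounded width. ∎
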